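# The finite basis problem for interval semirings of posets: decidability, hardness and the series-parallel case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal V_\infty$ be the variety generated by the flat semirings of linear words. We give an algorithm that decides whether an arbitrary finite member of $\mathcal V_\infty$ is finitely based, and computes a basis when one exists. It applies to the interval semiring of every finite poset. We show that the problem is NP-hard already for bounded posets of height five. For series-parallel posets we give an explicit classification in every height.

## 1. Introduction

The *interval semiring* $I(P)$ of a finite poset $P$ consists of the pairs $(p,q)$ with $p<q$, together with an element $0$. Its nonzero products are $(p,q)(q,r)=(p,r)$. Its addition is flat: $x+x=x$, and $x+y=0$ for $x\ne y$. These semirings generate the variety $\mathcal V_\infty$ studied by Gao and Zhou [GZ1]. The *height* of a poset is the number of steps in a longest chain. A chain of height $k$ gives the flat word semiring $S(a_1\cdots a_k)$.

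### Previous results

Wang and Wang [WW] and Gao and Zhou [GZ1] proved that $\mathcal V_\infty$ and every $S(a_1\cdots a_k)$ are finitely based. The paper [GZ1] also proves the following.

- The semirings $I(Q_k)$ and $I(Q_{k,i})$ are finitely based. Here $Q_k$ and $Q_{k,i}$ are certain ordinal sums of antichains of size at most two.
- If $E_k$ consists of two $k$-step chains sharing only their ends, then $I(E_k)$ is finitely based exactly when $k\le3$.
- Every subvariety of $\mathcal V_\infty$ omitting $I(E_4)$ is finitely based. This covers all posets of height at most three.

The last condition is sufficient but not necessary, and these results leave the general problem open from height four onwards. The later classification of the finitely based word semirings $S(W)$ in [GZ2] adds no cases inside $\mathcal V_\infty$, because $S(W)\in\mathcal V_\infty$ forces all words of $W$ to be linear [WW].

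More generally, Jackson, Ren and Zhao ask which finite nilpotent flat semirings are finitely based [JRZ, Problem 7.1(3)]. For arbitrary finite algebras, the finite basis property is undecidable [McK].

### New results

We settle the problem for all finite members of $\mathcal V_\infty$.

**Theorem A.** *There is an algorithm which, given a finite semiring $S\in\mathcal V_\infty$, decides whether $S$ is finitely based and, if so, outputs a finite basis.*

For a finite poset $A$, let $\widehat A$ be $A$ with a new least element $\bot$ and a new greatest element $\top$. A poset is *series-parallel* if it is built from single points by disjoint unions and ordinal sums. Chains and the posets $Q_k$, $Q_{k,i}$, $E_k$ are all series-parallel.

Given $h\ge 1$, let $C$ be the chain $[1,h]=\{1<\dots<h\}$. For a nonempty interval $J\subseteq[1,h]$, let $C(J)$ be obtained from $C$ by replacing the segment $J$ with two mutually incomparable copies.

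**Theorem B.** *Let $A_1,\dots,A_m$ be finite series-parallel posets, and let $h$ be the largest number of elements in a chain of any of them. Let $\mathcal J$ be the set of intervals $J\subseteq[1,h]$ such that $C(J)$ is isomorphic to an induced subposet of some $A_i$. Let $\mathcal M$ consist of the members of $\mathcal J$ that are not unions of smaller members of $\mathcal J$. Then $I(\widehat A_1)\times\dots\times I(\widehat A_m)$ is finitely based if and only if*

1. *every member of $\mathcal M$ has at most two elements, and*
2. *every two-element member of $\mathcal M$ has an element lying in no other member of $\mathcal M$.*

For $E_k$ we have $\mathcal M=\{[1,k-1]\}$, which recovers [GZ1, Theorem 8.6]. For a new example, take $h=3$ and the posets $C([1,2])$, $C([2,3])$, $C(\{3\})$. The product of any two of the three associated semirings is finitely based, but the product of all three is not.

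Unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time criterion for general posets.

**Theorem C.** *It is NP-hard to decide whether $I(P)$ is finitely based, for finite bounded posets $P$ of height five. In particular, the finite basis problem is NP-hard for subdirectly irreducible $6$-nilpotent flat semirings.*

We do not determine the exact complexity of the problem.

### Method and related work

We translate the problem into one about separating vertices of digraphs by homomorphisms. Links between flat algebras, Horn classes and constraint satisfaction appear in [J, HJ].

Wang, Yin and Wang [WYW] decide the finite basis problem for a different class, the full power semirings of finite nilpotent semigroups. They reduce it to finite duality, which is decidable by [LLT]. Finite duality is not the right condition here. For example, $I(E_3)$ is finitely based, but separating two vertices by a map to two disjoint arcs is obstructed by arbitrarily long zigzags. Our main new tool is a treewidth reduction, Lemma 5.

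## 2. From identities to digraphs

We use two known facts.

**(F1)** The variety $\mathcal V_\infty$ and each $S(a_1\cdots a_k)$ have explicit finite bases ([WW]; [GZ1, Theorems 4.7 and 4.11]).

**(F2)** Up to isomorphism, the finite subdirectly irreducible members of $\mathcal V_\infty$ are the semirings $I(\widehat A)$, where $A$ is a finite, possibly empty, poset [GZ1, Proposition 4.5].

In $\mathcal V_\infty$, every word with a repeated letter equals the absorbing element $0$. Thus every term in $x_1,\dots,x_n$ is equivalent to one of finitely many *normal forms*: $x_1^2$, or a sum of distinct words without repeated letters. In particular, $\mathcal V_\infty$ is locally finite.

All digraphs are finite and may have loops. Subdigraphs need not be induced. A poset is regarded as the digraph of its strict order, so homomorphisms of posets are strictly order-preserving maps.

A *template* $\mathcal A$ is a nonempty finite set of nonempty digraphs. For vertices $x,y$ of a digraph $X$, write $x\equiv_Xy$ if $f(x)=f(y)$ for every $A\in\mathcal A$ and every homomorphism $f:X\to A$.

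- $X$ is *$\mathcal A$-separable*, or just *separable*, if $\equiv_X$ is equality.
- $X$ is *critical* if it is not separable but all its proper induced subdigraphs are.
- $\mathcal A$ is *$N$-local* if every nonseparable digraph has a nonseparable subdigraph with at most $N$ vertices. It is *local* if it is $N$-local for some $N\ge1$.

We constantly use the following consequence of the definition:
$$
g:X\to Y\text{ a homomorphism},\quad x\equiv_Xy\quad\Longrightarrow\quad g(x)\equiv_Yg(y).\tag{1}
$$
It shows that subdigraphs of separable digraphs are separable. Hence $\mathcal A$ is local exactly when it has finitely many critical digraphs up to isomorphism. It also shows that two templates have the same separable digraphs if the members of each are separable for the other.

In the rest of this section $\mathcal A$ consists of posets, and $h$ is the largest number of elements in a chain of a member. Let $\mathsf V(\mathcal A)$ be the variety generated by $\{I(\widehat A):A\in\mathcal A\}$.

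Call a digraph *$h$-bounded* if it has no directed walk with $h$ arcs. Such a walk maps to no member of $\mathcal A$. Adding a second vertex if the walk visits only one, we obtain:

**(W)** A nonseparable digraph that is not $h$-bounded has a nonseparable subdigraph with at most $h+1$ vertices.

The next lemma is essentially [GZ1, Lemma 3.3 and Proposition 8.3].

**Lemma 1.** *For a finite poset $P$, we have $I(\widehat P)\in\mathsf V(\mathcal A)$ if and only if $P$ is separable.*

*Proof.* Suppose $P$ is separable. Extend each homomorphism $f:P\to A_f\in\mathcal A$ by preserving the bounds. The resulting nonempty family separates the points of $\widehat P$. In $\prod_f I(\widehat A_f)$, take the tuples $((f(x),f(y)))_f$ for $x<y$ in $\widehat P$, together with all tuples having a zero coordinate. These form a subalgebra. Collapsing the tuples with a zero coordinate gives a quotient isomorphic to $I(\widehat P)$.

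Conversely, suppose $p\equiv_Pq$ with $p\ne q$. Introduce a variable $z_{xy}$ for each $x<y$ in $\widehat P$. Let $\mathbf t$ be the sum of the words $z_{\bot x_1}z_{x_1x_2}\cdots z_{x_s\top}$ over all nonempty chains $x_1<\dots<x_s$ of $P$. The identity
$$\mathbf t\approx\mathbf t+z_{\bot p}z_{q\top}$$
fails in $I(\widehat P)$ under $z_{xy}\mapsto(x,y)$.

Now take an assignment in $I(\widehat A)$ with $A\in\mathcal A$. If $\mathbf t$ has value $0$, the two sides agree. Otherwise all its summands have a common value $(u,v)$. The one-point chains give elements $f(x)\in A$ with $z_{\bot x}\mapsto(u,f(x))$ and $z_{x\top}\mapsto(f(x),v)$. The two-point chains show that $f:P\to A$ is a homomorphism. Hence $f(p)=f(q)$, and the two sides again agree. ∎

**Proposition 2.** *The variety $\mathsf V(\mathcal A)$ is finitely based if and only if $\mathcal A$ is local. A basis can be computed from $\mathcal A$ and any $N$ for which $\mathcal A$ is $N$-local.*

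*Proof.* Suppose $\mathcal A$ is $N$-local, and put $m=\binom{N+2}2+1$. Let $\mathcal W$ be defined by a finite basis of $\mathcal V_\infty$ together with all identities of $\mathsf V(\mathcal A)$ between normal forms in $m$ variables. This is a computable finite set of identities. We have $\mathsf V(\mathcal A)\subseteq\mathcal W$, and every $m$-generated member of $\mathcal W$ lies in $\mathsf V(\mathcal A)$.

Being locally finite, $\mathcal W$ is generated by its finite subdirectly irreducible members. Let $I(\widehat P)$ be one of them. For each induced subposet $Y\subseteq P$ with at most $N$ points, the subalgebra $I(\widehat Y)$ has at most $m$ elements. So $Y$ is separable by Lemma 1. Locality makes $P$ separable, and therefore $I(\widehat P)\in\mathsf V(\mathcal A)$. Thus $\mathcal W=\mathsf V(\mathcal A)$.

Conversely, suppose $\mathsf V(\mathcal A)$ has a basis in $n$ variables, and let $X$ be nonseparable. By (W) we may assume that $X$ is $h$-bounded. Its transitive closure is then a nonseparable poset $P$, so $I(\widehat P)$ fails an identity of the basis.

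A failing assignment takes its values in $I(\widehat Y)$ for some induced subposet $Y\subseteq P$ with at most $2n$ points. By Lemma 1, $Y$ is nonseparable. For each $x<y$ in $Y$, choose a directed path from $x$ to $y$ in $X$. Let $Z\subseteq X$ consist of the vertices of $Y$ and these paths. Every homomorphism from $Z$ to a poset restricts to a homomorphism on $Y$. Thus $Z$ is nonseparable, and it has at most $2n+h\binom{2n}2$ vertices. ∎

## 3. Locality is decidable

In this section $\mathcal A$ is an arbitrary template.

A *tree decomposition* of a digraph assigns a set of vertices, called a *bag*, to each node of a finite tree. The ends of each arc must share a bag, and the bags containing a given vertex must form a nonempty subtree. We write $\operatorname{tw}(T)<w$ if $T$ has a decomposition whose bags have size at most $w$.

A finite relational structure $B$ has *treewidth-$k$ duality* if, for every finite $Z\not\to B$, there is a finite $T$ of treewidth at most $k$ with $T\to Z$ and $T\not\to B$. Here an arrow denotes the existence of a homomorphism. We use two established theorems.

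**(BW)** *Let $B$ be a finite structure with finitely many relations, each of arity at most two. It is decidable whether $B$ has treewidth-$k$ duality for some $k$. If it does, then it has treewidth-$2$ duality.*

This is the bounded width theorem [LZ, BK] together with the collapse of the bounded width hierarchy [B]. The translation between width and treewidth duality is in [FV].

**(MSO)** *Given $k$ and a monadic second-order sentence about digraphs, one can decide whether its models of treewidth less than $k$ have bounded size, and compute a bound if they do.*

See [CE]. The terms denoting these models form an effectively regular tree language, so their numbers of vertices form an effectively semilinear set.

### 3.1. Witnesses of bounded treewidth

Let $x\equiv_Xy$ with $x\neq y$. A *witness* for this pair is a homomorphism $g:T\to X$ together with vertices $x'\equiv_Ty'$ such that $g(x')=x$ and $g(y')=y$. Say that $\mathcal A$ has *width $w$* if every such pair, in every digraph, has a witness with $\operatorname{tw}(T)<w$.

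**Lemma 3.** *An $N$-local template has width $w=2N^2+N$.*

*Proof.* Fix $X$. Write $x\mathrel\theta y$ if $x=y$, or if the pair has a witness with a decomposition into bags of size at most $w$, one of which contains both $x'$ and $y'$.

For a set $R$ of at most $w$ vertices of $X$, construct a digraph $T_R$ as follows. Start with the subdigraph induced on $R$. For each pair of distinct $\theta$-related vertices of $R$, glue on a fresh copy of such a witness along its two distinguished vertices. Then:

- $T_R$ maps to $X$ by a homomorphism fixing $R$;
- $T_R$ has a decomposition into bags of size at most $w$, one of which is $R$;
- $\theta$-related vertices of $R$ are $\equiv_{T_R}$-related.

By the first two properties, $\equiv_{T_R}$-related vertices of $R$ are also $\theta$-related. Taking $|R|\le3$ shows that $\theta$ is transitive, so it is an equivalence relation.

Suppose the quotient digraph $X/\theta$ is nonseparable. It then has a subdigraph $Y$ with at most $N$ vertices and with distinct $u\equiv_Yv$. Let $R$ contain a representative of each vertex of $Y$ and both ends of a representative of each arc of $Y$. We can take $|R|\le w$. Every homomorphism $T_R\to A\in\mathcal A$ induces a homomorphism $Y\to A$, so it identifies the representatives of $u$ and $v$. These representatives are therefore $\theta$-related, a contradiction.

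Hence $X/\theta$ is separable. By (1), $x\equiv_Xy$ implies $x\mathrel\theta y$. ∎

A *marked digraph* is a digraph with two unary relations $U,V$. Preorder the marked digraphs
$$(A,\{a\},\{b\}),\qquad A\in\mathcal A,\quad a,b\in A,\quad a\ne b,$$
by the existence of homomorphisms. Let $\mathcal B$ contain one representative of each maximal class. Each of these marked digraphs maps to a member of $\mathcal B$, and no member of $\mathcal B$ maps to a different member. The set $\mathcal B$ is computable.

**Lemma 4.** *The following conditions are equivalent, and they are decidable.*

1. *$\mathcal A$ has width $w$ for some $w$.*
2. *Every $B\in\mathcal B$ has treewidth-$k$ duality for some $k$.*
3. *$\mathcal A$ has width $5$.*

*Proof.* (1)⇒(2). We may assume $w\ge2$. Let $B=(A,\{a\},\{b\})\in\mathcal B$, and let $Z\not\to B$ be a marked digraph. If the part of $Z$ induced on $U\cup V$ does not map to $B$, it contains an obstruction with at most two vertices, and we are done.

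Otherwise, form $X$ from the disjoint union of $Z$ and $A$ by identifying all of $U$ with $a$ and all of $V$ with $b$. Then $A$ is an induced subdigraph of $X$.

We claim that $a\equiv_Xb$. If not, $(X,\{a\},\{b\})$ maps to some $B'\in\mathcal B$. Restriction to $A$ gives $B\to B'$, so $B'=B$. This yields $Z\to B$, a contradiction.

Take a witness $g:T\to X$ for $a\equiv_Xb$ with $\operatorname{tw}(T)<w$. Let $T_0$ be the subdigraph induced on $g^{-1}(X\setminus A)$. Each arc with exactly one end in $T_0$ has its other end over $a$ or $b$. Replace that other end by a fresh leaf, marked $U$ or $V$ respectively. Together with $T_0$, these leaves and arcs form a marked digraph $T'$ with $T'\to Z$ and $\operatorname{tw}(T')<w$.

If there were a homomorphism $f:T'\to B$, then using $f$ on $T_0$ and $g$ elsewhere would give a homomorphism $T\to A$. It would send the distinguished vertices to $a\ne b$, which is impossible. Hence $T'\not\to B$.

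(2)⇒(3). Let $x\equiv_Xy$ with $x\ne y$. Then $Z=(X,\{x\},\{y\})$ maps to no $B\in\mathcal B$. By (BW), choose $T_B\to Z$ of treewidth at most two with $T_B\not\to B$.

Take the disjoint union of all $T_B$ and two new vertices $x',y'$. Identify every $U$-vertex with $x'$ and every $V$-vertex with $y'$. The resulting digraph $T$ maps to $X$, with $x'\mapsto x$ and $y'\mapsto y$. Adding $x',y'$ to every bag gives $\operatorname{tw}(T)<5$. A homomorphism $T\to A\in\mathcal A$ separating $x'$ from $y'$ would give $T_B\to B$ for some $B$. Hence $x'\equiv_Ty'$.

The implication (3)⇒(1) is trivial, and condition (2) is decidable by (BW). ∎

### 3.2. The treewidth reduction

Bounded width alone does not give locality. One would like to take a witness and repeatedly identify pairs of vertices that are forced together by small subdigraphs. However, identifications can increase treewidth. The next lemma controls this increase by a bound that does not depend on the size of those subdigraphs. Put
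$$M=\max\Bigl\{5,\ \prod_{A\in\mathcal A}|A|^{|A|^5}\Bigr\}.$$

**Lemma 5.** *Suppose $\mathcal A$ has width $5$, and every critical digraph of treewidth less than $M$ has at most $N$ vertices, where $N\ge1$. Then $\mathcal A$ is $(M+1)N$-local.*

*Proof.* Let every subdigraph of $X$ with at most $(M+1)N$ vertices be separable. Suppose that $x\equiv_Xy$ with $x\ne y$, and take a witness $g:T\to X$ with a decomposition into bags of size at most five.

We repeatedly identify two vertices of $T$ having the same image in $X$. We continue to write $g:T\to X$ for the induced homomorphism. At every stage, (1) gives:

**(∗)** If $Y\subseteq T$ has at most $(M+1)N$ vertices and $p\equiv_Yq$, then $g(p)=g(q)$.

Say that a vertex $p$ is *determined* by a set $R$ if there is a subdigraph $Y\subseteq T$ containing $p$, with at most $N$ vertices, such that for each $A\in\mathcal A$ any two homomorphisms $Y\to A$ agreeing on $Y\cap R$ also agree at $p$. We maintain a tree decomposition with the following property.

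**Invariant.** Each bag is listed without repetitions as $b_1,b_2,\dots$, and every $b_i$ with $i>5$ is determined by $\{b_1,\dots,b_{i-1}\}$.

Initially this is vacuous. Being determined is preserved by quotients, since we may replace $Y$ by its image. So the condition on the lists survives an identification if we keep only the first occurrence of each vertex in each list.

*Step 1: some bag has more than $M$ vertices.* Let $b_1,\dots,b_{M+1}$ be its first entries. Let $Y$ be the union of $b_1,\dots,b_5$ and the subdigraphs determining $b_6,\dots,b_{M+1}$. Then $Y$ has at most $(M+1)N$ vertices. By induction on $i$, the value of a homomorphism $Y\to A$ at $b_i$ depends only on its values at $b_1,\dots,b_5$.

For $A\in\mathcal A$, let $D_A\subseteq A^5$ be the set of tuples $(f(b_1),\dots,f(b_5))$ arising from homomorphisms $f:Y\to A$. Each $b_i$ thus defines a family of functions $(D_A\to A)_{A\in\mathcal A}$. There are at most $M$ such families. Hence $b_i\equiv_Yb_j$ for some $i\ne j$.

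By (∗), $g(b_i)=g(b_j)$. Identify these two vertices. They share a bag, so we still have a tree decomposition.

*Step 2: all bags have at most $M$ vertices, and $T$ is nonseparable.* Then $T$ has a critical induced subdigraph $Y$. Since $\operatorname{tw}(Y)<M$, it has at most $N$ vertices. Choose distinct $p\equiv_Yq$. By (∗), $g(p)=g(q)$. If $p$ and $q$ share a bag, identify them.

Otherwise, consider the shortest path in the decomposition tree joining the subtree of $p$ to the subtree of $q$. Let $R$ be the bag at an internal node of this path. It contains neither $p$ nor $q$, and it separates them in $T$. We claim that $R$ determines $p$.

Let $f,f':Y\to A\in\mathcal A$ agree on $Y\cap R$. Define $f''$ to equal $f$ on the connected component of $p$ in $Y-R$, and to equal $f'$ elsewhere. Then $f''$ is a homomorphism. Since $p\equiv_Yq$,
$$f(p)=f''(p)=f''(q)=f'(q)=f'(p).$$
This proves the claim.

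Append $p$ to the list of every such bag $R$, and then identify $p$ with $q$. The bags containing the merged vertex form a subtree, so we again have a tree decomposition. By the claim, it satisfies the invariant.

Each step reduces the number of vertices, so the process stops. At that point $T$ is separable. By (1), the images of $x'$ and $y'$ in $T$ coincide. Applying $g$ gives $x=y$, a contradiction. ∎

**Theorem 6.** *A template is local if and only if it has width $5$ and its critical digraphs of treewidth less than $M$ have bounded size. Locality is decidable, and a locality bound is computable when one exists.*

*Proof.* The equivalence follows from Lemmas 3, 4 and 5. Width $5$ is decidable by Lemma 4.

A homomorphism to a fixed digraph $A$ is described by a partition into $|A|$ possibly empty vertex sets, subject to first-order conditions on arcs. Hence "the subdigraph induced on $R$ is separable" is a monadic second-order formula in $R$, computable from $\mathcal A$. Criticality is therefore expressed by a monadic second-order sentence. Now (MSO) decides the second condition and supplies $N$. Lemma 5 supplies the locality bound. ∎

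**Proof of Theorem A.** The trivial semiring is finitely based. For nontrivial $S$, compute its subdirectly irreducible quotients. They generate the same variety as $S$. By (F2), each has the form $I(\widehat A)$, and $A$ can be found by finite search.

If all these posets are empty, then $S$ generates the same variety as $S(a_1)$, and (F1) applies. Otherwise discard the empty ones, since $I(\widehat\varnothing)$ embeds in every $I(\widehat A)$. We obtain a template $\mathcal A$ such that $S$ generates $\mathsf V(\mathcal A)$. Apply Theorem 6 and Proposition 2. ∎

## 4. Types of vertices

Let $X$ be $h$-bounded. Let $\operatorname{lo}(x)$ be the largest number of vertices on a directed path ending at $x$. Let $\operatorname{hi}(x)$ be $h+1$ minus the largest number of vertices on a directed path starting at $x$. The *type* of $x$ is the nonempty interval
$$t(x)=[\operatorname{lo}(x),\operatorname{hi}(x)]\subseteq[1,h].$$
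Both $\operatorname{lo}$ and $\operatorname{hi}$ are homomorphisms $X\to C$. A homomorphism $f$ between $h$-bounded digraphs satisfies $t(f(x))\subseteq t(x)$.

A *flag* is a directed path with $h$ vertices. A vertex is *rigid of rank $r$* if its type is $\{r\}$. Equivalently, it is the $r$th vertex of a flag. For an interval $J$, let $X_J$ be the subdigraph induced on $\{x:t(x)\subseteq J\}$. Components and distances always refer to the underlying undirected graph.

We use the following observation twice. If $F$ is a set of vertices closed under outgoing arcs, then the map equal to $\operatorname{hi}$ on $F$ and to $\operatorname{lo}$ elsewhere is a homomorphism $X\to C$.

Part (1) of the next lemma also appears in [WW] and [GZ1, Lemma 4.9].

**Lemma 7.** *Let $p\ne q$ be vertices of an $h$-bounded digraph $X$.*

1. *A homomorphism $X\to C$ separates $p$ and $q$ if and only if they are not both rigid of the same rank.*
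2. *If both are rigid of rank $r$, then a homomorphism $X\to C(J)$ separates them if and only if $r\in J$ and they lie in different components of $X_J$.*

*Proof.* (1) A rigid vertex of rank $r$ must map to $r$. If $t(p)\ne t(q)$, use $\operatorname{lo}$ or $\operatorname{hi}$. If the types are equal and are not singletons, then $q$ is not reachable from $p$. Apply the observation to the set of vertices reachable from $p$, including $p$.

(2) A homomorphism preserves the ranks of rigid vertices and sends each component of $X_J$ into a single copy of $J$. This proves necessity.

For sufficiency, write $J=[i,j]$ and apply the observation to $F=\{x:\operatorname{lo}(x)\ge i\}$. Under the resulting homomorphism $X\to C$, the preimage of $J$ is exactly $X_J$. Lift it to $C(J)$ by sending the component of $p$ to one copy of $J$, and all other components to the other copy. ∎

## 5. Series-parallel posets

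We use the notation of Theorem B. Put
$$\mathcal C=\{C\}\cup\{C(J):J\in\mathcal M\}.$$

**Lemma 8.** *The templates $\{A_1,\dots,A_m\}$ and $\mathcal C$ have the same separable digraphs.*

*Proof.* Every member of $\mathcal C$ embeds in some $A_i$. It remains to show that each $A=A_i$ is $\mathcal C$-separable. By Lemma 7(1), it suffices to consider distinct rigid points $p,q$ of the same rank $r$.

Fix a construction of $A$ by binary disjoint unions and ordinal sums. Let $H$ be the smallest subexpression containing $p$ and $q$. Since they are incomparable, $H=H_1\sqcup H_2$ with $p\in H_1$ and $q\in H_2$. Every point outside $H$ is below all of $H$, above all of $H$, or incomparable with all of $H$.

Let $l$, $c$, $u$ be the largest sizes of chains below $H$, inside $H$ and above $H$, respectively. Such chains concatenate, so $l+c+u\le h$. Any flag meeting $H$ must therefore have exactly $l$, $c$, $u$ points in these three parts. A flag through $p$, together with the part inside $H$ of a flag through $q$, induces a copy of $C(J)$ with $J=[l+1,l+c]$. Thus $r\in J\in\mathcal J$.

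Points below $H$ have $\operatorname{lo}\le l$, and points above $H$ have $\operatorname{hi}\ge l+c+1$. None of them lies in $A_J$. Hence $p$ and $q$ lie in different components of $A_J$.

Choose a minimal $K\in\mathcal J$ with $r\in K\subseteq J$. Then $K\in\mathcal M$ and $A_K\subseteq A_J$. By Lemma 7(2), a homomorphism to $C(K)$ separates $p$ and $q$. ∎

**Proof of Theorem B.** By Proposition 2 and Lemma 8, we must determine when $\mathcal C$ is local. For this template, Lemma 7 says:

**(†)** Distinct vertices $p,q$ of an $h$-bounded digraph $X$ satisfy $p\equiv_Xq$ exactly when they are rigid of a common rank $r$ and are connected in $X_J$ for every $J\in\mathcal M$ containing $r$.

*Sufficiency.* Assume conditions 1 and 2. We show that $\mathcal C$ is $4h$-local. Suppose $X$ is nonseparable but all its subdigraphs with at most $4h$ vertices are separable. By (W), $X$ is $h$-bounded.

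Let $J\in\mathcal M$ have two elements, and let $s\in J$ belong to no other member of $\mathcal M$. Every arc of $X_J$ joins rigid vertices of the two ranks in $J$. Two distinct vertices of rank $s$ cannot have a common neighbour in $X_J$. Otherwise the two arcs, together with a flag through each of the three vertices, would form a nonseparable subdigraph by (†). Consequently every component of $X_J$ is a star or a single vertex. If $J$ is a singleton, then $X_J$ has no arcs.

Now take distinct $p\equiv_Xq$, of rank $r$. By (†), $\{r\}\notin\mathcal M$, so at most two members $J\in\mathcal M$ contain $r$. For each of them, $p$ and $q$ are joined in $X_J$ by a path of length two. Together with $p$ and $q$, these paths have at most four vertices, all rigid. Adding a flag through each gives a nonseparable subdigraph with at most $4h$ vertices, a contradiction.

*Necessity of condition 1.* We adapt the fence of [GZ1, Section 8]. Suppose $J=[i,j]\in\mathcal M$ with $j\ge i+2$. Choose $r\in J$ lying in no member of $\mathcal J$ properly contained in $J$. Write the points of $C(J)$ as $a_s,b_s$ for $s\in J$, and $c_s$ for $s\notin J$.

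For $n\ge2$, form $X_n$ by adding to $C(J)$ new vertices and arcs
$$a_j\leftarrow v_1\to u_1\leftarrow v_2\to\cdots\to u_{n-1}\leftarrow v_n\to b_j.$$
Also add all arcs $c_{i-1}\to v_s$ if $i>1$, and all arcs $u_s\to c_{j+1}$ if $j<h$. This digraph is $h$-bounded, and the old vertices keep their types. The new vertices are not rigid, since $t(v_s)=[i,j-1]$ and $t(u_s)=[i+1,j]$.

The fence connects $a_r$ and $b_r$ in $(X_n)_J$. Any other $K\in\mathcal M$ containing $r$ is not contained in $J$, so it contains $i-1$ or $j+1$. Then $c_{i-1}$ or $c_{j+1}$ connects $a_r$ and $b_r$ in $(X_n)_K$. By (†), $X_n$ is nonseparable.

On the other hand, each $X_n-u_s$ retracts onto $C(J)$. Send the left part of the fence to the arc $a_i\to a_j$, and the right part to $b_i\to b_j$. This separates all old vertices. Pairs involving a new vertex are already separated in $X_n$, by Lemma 7(1). So $X_n-u_s$ is separable.

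Every nonseparable subdigraph of $X_n$ therefore contains all $n-1$ vertices $u_s$. Hence $\mathcal C$ is not local.

*Necessity of condition 2.* We may assume condition 1. Suppose both elements of $J=\{r,r+1\}\in\mathcal M$ lie in other members of $\mathcal M$. The singletons $\{r\}$ and $\{r+1\}$ cannot both belong to $\mathcal M$. Reversing all orders if necessary, assume $\{r\}\notin\mathcal M$. Then $K=\{r-1,r\}\in\mathcal M$. Also $\mathcal M$ contains an interval $L$ equal to $\{r+1\}$ or $\{r+1,r+2\}$.

For $n\ge2$, construct $X_n$ on levels $1,\dots,h$ as follows.

- Level $r$ consists of $z_0,\dots,z_n$.
- Level $r+1$ consists of $x_1,\dots,x_n$, with arcs $z_{s-1}\to x_s\leftarrow z_s$.
- Level $r-1$ consists of $y_0,\dots,y_{n-1}$, with arcs $y_s\to z_s$ and $y_0\to z_n$.
- If $r+2\in L$, then level $r+2$ consists of $w_1,\dots,w_n$, with arcs $x_s\to w_s$.
- Every remaining level has one vertex, joined to all vertices of the adjacent levels by arcs directed upwards.

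Every vertex is rigid, with rank equal to its level. The components of $(X_n)_K$ and $(X_n)_L$ separate all pairs of equal rank except $z_0,z_n$. These two vertices are connected in both $(X_n)_J$ and $(X_n)_K$, and $J,K$ are the only members of $\mathcal M$ containing $r$. Thus $z_0\equiv_{X_n}z_n$.

After deleting any $x_s$, a level-preserving homomorphism to $C(J)$ separates $z_0$ and $z_n$: send the two halves of the fence to different copies of $J$. So every nonseparable subdigraph of $X_n$ contains all $n$ vertices $x_s$. Again $\mathcal C$ is not local. ∎

## 6. NP-hardness at height five

We reduce from graph $10$-colourability, which is NP-complete. The strategy is related to the hardness proofs for recognising finite duality and bounded width in [LLT, CL].

Let $G$ be a simple graph on $\{1,\dots,m\}$ with $m\ge1$. Throughout this section,
$$n=m+1,\qquad h=4,\qquad J=[1,3],\qquad K=[2,4].$$

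### 6.1. A local poset containing a grid

Define a poset $D$ as follows. A point $d$ consists of:

- a nonempty interval $\lambda(d)\subseteq[1,4]$, called its *label*;
- a coordinate $\alpha(d)\in\{0,\dots,n\}$, present exactly when $\lambda(d)\subseteq J$;
- a coordinate $\beta(d)\in\{0,\dots,n\}$, present exactly when $\lambda(d)\subseteq K$.

For a singleton label $\{r\}$ we allow only two points: $a_r$, whose coordinates are all $0$, and $b_r$, whose coordinates are all $n$. For the other labels, all choices of coordinates are allowed. Let $D^J$ and $D^K$ be the sets of points having an $\alpha$-coordinate and a $\beta$-coordinate, respectively.

Put $d<d'$ if both endpoints of the label strictly increase, and every coordinate present in both points changes by at most one.

This relation is transitive. Indeed, suppose $d<d'<d''$ with $d,d''\in D^J$. The labels must be $\{1\},\{2\},\{3\}$. Since $n\ge2$, the three $\alpha$-coordinates are equal. The same argument applies to $D^K$.

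The poset $D$ is $4$-bounded and has exactly two flags, $\mathbf a=(a_1,\dots,a_4)$ and $\mathbf b=(b_1,\dots,b_4)$. Replacing each coordinate $s$ by $n-s$ is an automorphism interchanging them. Since label endpoints strictly increase along arcs, every homomorphism $f:X\to D$ satisfies
$$\lambda(f(x))\subseteq t(x).\tag{2}$$

**Lemma 9.** *The template $\{D\}$ is local.*

*Proof.* By (W), it suffices to consider $4$-bounded digraphs $X$.

Suppose two distinct flags of $X$ are joined in $X_J$ by an undirected path of length less than $n$, possibly zero. Form a subdigraph $Y$ from the two flags, this path, and a longest directed path through each of its vertices. Then $Y$ has at most $4n+8$ vertices, and the joining path lies in $Y_J$.

By (2), any homomorphism $Y\to D$ sends this path into $D^J$. Along it, $\alpha$ changes by less than $n$. Hence both flags map to the same flag of $D$. They differ at some rank, so $Y$ is nonseparable. The same argument applies to $X_K$.

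Suppose instead that any two distinct flags are at distance at least $n$ in both $X_J$ and $X_K$. For a flag $\mathbf c$, send each vertex $x$ to the point with label $t(x)$ and, where applicable, coordinates
$$\alpha=\min\{n,\operatorname{dist}_{X_J}(x,\mathbf c\cap X_J)\},\qquad
\beta=\min\{n,\operatorname{dist}_{X_K}(x,\mathbf c\cap X_K)\}.$$
Vertices of $\mathbf c$ receive coordinates $0$, and all other rigid vertices receive coordinates $n$. So this is a well-defined homomorphism $X\to D$. It sends $\mathbf c$ to $\mathbf a$ and every other flag to $\mathbf b$. These maps, together with Lemma 7(1), show that $X$ is separable. ∎

### 6.2. Encoding the graph

For $1\le i,j\le m$, name the following points of $D$ and give each a *support* in $G$.

| Point | Label | $\alpha$ | $\beta$ | Support |
|---|---|---|---|---|
| $u_i$ | $[1,2]$ | $i$ | absent | $\{i\}$ |
| $w_{ij}$ | $[2,3]$ | $i$ | $j$ | $\{i,j\}$ |
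| $v_j$ | $[3,4]$ | absent | $j$ | $\{j\}$ |

All other points have empty support. Note that $u_i<w_{ij}<v_j$.

**Lemma 10.** *An endomorphism $e$ of $D$ fixing $\mathbf a$ and $\mathbf b$ fixes every $u_i$, $w_{ij}$ and $v_j$.*

*Proof.* The chain $u_i<w_{ij}<v_j$ shows that the labels of $e(u_i)$, $e(w_{ij})$, $e(v_j)$ are contained in $[1,2]$, $[2,3]$, $[3,4]$, respectively.

Fix $j$. Each of $u_i$ and $w_{ij}$ occurs as $d_i$ on an undirected path $d_0,\dots,d_n$ of the following form. For $1\le s\le m$, the point $d_s$ is alternately $u_s$ and $w_{sj}$. The ends satisfy $d_0\in\{a_1,a_3\}$ and $d_n\in\{b_1,b_3\}$. The end edges exist because
$$a_1<w_{1j},\qquad u_1<a_3,\qquad b_1<w_{mj},\qquad u_m<b_3.$$
The image of this path lies in $D^J$. Its $\alpha$-coordinate goes from $0$ to $n$ in $n$ steps of size at most one. Therefore $\alpha(e(u_i))=\alpha(e(w_{ij}))=i$.

Similarly, use paths alternating between $v_s$ and $w_{is}$, with end edges among
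$$a_2<v_1,\qquad w_{i1}<a_4,\qquad b_2<v_m,\qquad w_{im}<b_4.$$
They give $\beta(e(v_j))=\beta(e(w_{ij}))=j$.

These coordinates lie strictly between $0$ and $n$, so none of the images has a singleton label. Their labels and coordinates are thus unchanged. ∎

Define a poset $A_G$. Its points are the pairs $(d,\chi)$, where $d\in D$ and $\chi$ is a proper $10$-colouring of the subgraph of $G$ induced on the support of $d$. Put $(d,\chi)<(d',\chi')$ when both of the following hold:

- $d<d'$;
- if $d,d'$ both lie in $D^J$ or both lie in $D^K$, then $\chi$ and $\chi'$ agree on their common domain.

This relation is transitive. As shown above, if the ends of a three-point chain both lie in $D^J$ or both lie in $D^K$, then they have singleton labels and hence empty supports.

The projection $\pi:A_G\to D$ is a homomorphism. The poset $A_G$ has exactly two flags, lying over $\mathbf a$ and $\mathbf b$. So $\pi$ separates its rigid points. By Lemma 7(1), $A_G$ is $\{D\}$-separable.

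**Lemma 11.** *If $\operatorname{tw}(T)<5$, then every homomorphism $g:T\to D$ lifts through $\pi$ to a homomorphism $T\to A_G$.*

*Proof.* Root a decomposition whose bags have size at most five. For a node $\tau$, let $S_\tau$ be the union of the supports of $g(x)$ over all $x$ in its bag. Then $|S_\tau|\le10$. Any proper partial $10$-colouring of a graph with at most ten vertices extends to the whole graph. Working outwards from the root, we can therefore choose proper colourings $\chi_\tau$ of $G[S_\tau]$ that agree at adjacent nodes on their common domain.

Send $x$ to $g(x)$ equipped with the restriction of $\chi_\tau$ to its support, where $\tau$ is any node whose bag contains $x$. These nodes form a subtree, so the choice is immaterial. The ends of each arc share a bag, so the map is a homomorphism. ∎

**Proof of Theorem C.** The poset $\widehat{A_G}$ has height five and $O(m^2)$ points. Both it and the operation tables of its interval semiring are computable in polynomial time. By Proposition 2, it suffices to prove that $\{A_G\}$ is local if and only if $G$ is $10$-colourable.

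Suppose $G$ has a proper $10$-colouring. Restricting it to supports gives an injective homomorphism $D\to A_G$. Since $A_G$ is $\{D\}$-separable, the two templates have the same separable digraphs. Hence $\{A_G\}$ is local by Lemma 9.

Conversely, suppose $\{A_G\}$ is local. By Lemmas 3 and 4, it has width $5$. If $a_1\equiv_Db_1$ held for this template, the pair would have a witness $T\to D$ with $\operatorname{tw}(T)<5$. Its lift from Lemma 11 would separate the distinguished vertices, which is impossible.

So some homomorphism $f:D\to A_G$ separates $a_1$ and $b_1$. It sends the two flags of $D$ to different flags of $A_G$. After precomposing with the automorphism of $D$ above if necessary, we may assume that $\pi f$ fixes $\mathbf a$ and $\mathbf b$. By Lemma 10, it fixes every $u_i$, $w_{ij}$ and $v_j$.

Thus $f(u_i)$ assigns a colour $c(i)$ to $i$, and $f(v_j)$ assigns a colour $c'(j)$ to $j$. Since $u_i<w_{ij}$ in $D^J$ and $w_{ij}<v_j$ in $D^K$, the colouring carried by $f(w_{ij})$ gives $i$ the colour $c(i)$ and $j$ the colour $c'(j)$. Taking $i=j$ gives $c=c'$. Taking an edge $ij$ of $G$ gives $c(i)\ne c(j)$. Hence $c$ is a proper $10$-colouring of $G$. ∎
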